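\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dv}{div}

\title{Unmixing the mixed volume for Newton--Okounkov bodies,\\
with sharp error exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen gave sufficient conditions for the mixed volume of $n$ polytopes to equal
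the normalized volume of the convex hull of their union, and asked for a version
in the theory of Newton--Okounkov bodies. We give a necessary and sufficient
condition for arbitrary graded linear series on any complex variety. It is the
equality case of an inequality, valid for convex bodies as well, that bounds the
error of this ``unmixing'' with optimal exponents and with constants independent
of the data. We also show that any $n$ convex bodies containing the origin can be
dilated so that unmixing loses at most the factor $\binom{2n-1}{n}$, and that this
factor is attained. The criterion is extended to semi-mixed and fully mixed
systems.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\MV(A_1,\dots,A_n)$ denote the mixed volume of convex bodies (nonempty
compact convex sets) in $\R^n$, scaled so that $V(A):=\MV(A,\dots,A)$ is the
normalized volume $n!\vol_n(A)$. For lattice polytopes it counts the roots of a
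generic Laurent polynomial system \cite{Be}. To \emph{unmix} it is to replace it
by the upper bound $V(\conv(A_1\cup\dots\cup A_n))$, which involves only one body.

Chen \cite{Ch} proved that nothing is lost if the $A_i$ are rational polytopes
and every proper positive dimensional face of the hull meets all of them. He also
gave a weaker sufficient condition. For polytopes with an $n$-dimensional hull
the exact condition is known: every proper face $F$ must meet at least $\dim F+1$
of the polytopes. See Rojas \cite{Ro} and Bihan and Soprunov \cite{BS}. Selyanin
\cite{Se}, who also traces this condition to a remark of Esterov, recently
computed the mixed volume for a class of polytopes in which $\dim F+1$ is relaxed
to $\dim F$.

Two questions remain. The first is how much unmixing loses in general. The second
is the open problem that closes \cite{Ch}: to extend the theory from Newton
polytopes to Newton--Okounkov bodies, that is, from monomials to arbitrary
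rational functions.

\begin{example}
Let $L_1=\spn\{1,x,x^2,(x+y)^3\}$ and $L_2=\spn\{1,y,y^2,(x+y)^3\}$. A generic
system $f_1=f_2=0$ with $f_i\in L_i$ has six solutions, since eliminating the
cube leaves a conic and a cubic that do not meet at infinity. For the same reason
two generic elements of $L_1+L_2$ have six common zeros. So unmixing is exact.
Newton polygons do not explain this, as they give the count nine.
\end{example}

We treat the two questions together. Let $X$ be an irreducible complex variety of
dimension $n$. The role of a convex body is played by a \emph{graded series} of
rational functions on $X$, for instance the series of powers of a finite
dimensional space $L\subset\C(X)$. Finite generation is not required. We use one
notation for both settings; definitions are in \S\ref{sec:prelim}.

\begin{center}
\begin{tabular}{lll}
\toprule
 & convex bodies & graded series\\
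\midrule
$\MV(A_1,\dots,A_n)$ & mixed volume & intersection index\\
$V(A)$ & $n!\vol_n(A)$ & $n!\vol_n(\Delta(A))$ if $A$ is birational\\
$A\vee B$ & $\conv(A\cup B)$ & series generated by $A$ and $B$\\
$\lambda A+\mu B$ & Minkowski combination & $A^\lambda B^\mu$, for integers $\lambda,\mu\ge1$\\
\bottomrule
\end{tabular}
\end{center}

Here $\Delta(A)$ is the Newton--Okounkov body. We write $A[r]$ for $r$ copies of
$A$. Throughout, $I$ is a nonempty subset of $\{1,\dots,n\}$ and
$A_I=\bigvee_{i\in I}A_i$. Unmixing is the case $A=A_1\vee\dots\vee A_n$ of the
next two theorems.

\begin{restatable}{theorem}{thmA}\label{thm:A}
Let $A_1,\dots,A_n\subseteq A$ be convex bodies or graded series, with $V(A)>0$.
Put
\[
\delta=1-\frac{\MV(A_1,\dots,A_n)}{V(A)},\qquad
\delta_I=1-\frac{\MV(A_I[\,|I|\,],A[n-|I|])}{V(A)}.
\]
Then
\[
\max_I\delta_I\;\le\;\delta\;\le\;\sum_I 2^{|I|-1}\,\delta_I^{1/|I|}.
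\]
The lower bound is attained. None of the exponents $1/|I|$ can be increased,
whatever constants are used, even for polytopes.
\end{restatable}

For $B\subseteq A$, the quantity $V(A)-V((1-t)A+tB)$ is a polynomial in $t$. Let
$\codim_AB\in\{1,\dots,n,\infty\}$ be its order of vanishing at $t=0$. This number
is determined by volumes alone. For polytopes it is the least codimension of a
face of $A$ that $B$ misses.

\begin{restatable}{theorem}{thmB}\label{thm:B}
Let $A_1,\dots,A_n\subseteq A$ be convex bodies or graded series, with $V(A)>0$.
Then
\[
\MV(A_1,\dots,A_n)=V(A)\quad\Longleftrightarrow\quad
\codim_AA_I>|I|\ \text{ for every } I.
\]
In each of the following cases this is equivalent to the condition stated.
\begin{description}
\item[(A)] Convex bodies. For every $u\ne0$, at least $n+1-\dim T(A,u)$ of the
$A_i$ meet the supporting hyperplane of $A$ with outer normal $u$. Here $T(A,u)$
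is the touching cone.
\item[(B)] $A$ is the series of a space $L$, and the $A_i$ are arbitrary. At every
prime divisor $Z$ over $X$, at least $\dim\varphi_L(Z)+1$ of the $A_i$ touch $A$.
Here $\varphi_L$ is the map to $\PP(L^*)$ defined by $L$.
\item[(C)] $A_i$ and $A$ are the series of spaces $L_i\subseteq L$. For every
irreducible proper subvariety $Z$ of $Y=\overline{\varphi_L(X)}$, at least
$\dim Z+1$ of the $L_i$ contain a linear form that does not vanish identically
on $Z$.
\end{description}
\end{restatable}

For polytopes, $n-\dim T(A,u)$ is the dimension of the face with outer normal
$u$. So (A) reduces to the criterion of \cite{Ro,BS} and contains the theorems of
\cite{Ch}. The statements about graded series answer Chen's question.

Theorem \ref{thm:A} is informative near equality. Far from equality unmixing can
lose an arbitrarily large factor, but this can be repaired by dilations.

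\begin{restatable}{theorem}{thmC}\label{thm:C}
Let $A_1,\dots,A_n$ be convex bodies containing the origin, or graded series
containing the function $1$ in degree one. Then
\[
\MV(A_1,\dots,A_n)\le
\inf_{\lambda_1,\dots,\lambda_n>0}
\frac{V(\lambda_1A_1\vee\dots\vee\lambda_nA_n)}{\lambda_1\cdots\lambda_n}
\le\binom{2n-1}{n}\MV(A_1,\dots,A_n),
\]
where the $\lambda_i$ are integers in the case of series. For every $n$ the
constant $\binom{2n-1}{n}$ is attained by lattice simplices.
\end{restatable}

Xia \cite{Xi} has proved quantitative monotonicity theorems for nef b-divisors,
including lower bounds for the loss in terms of vanishing orders along a prime
divisor. The main point of Theorem \ref{thm:A} is the upper bound, in terms of
indices that involve only two series each. Part (A) of Theorem \ref{thm:B} belongs
to Minkowski's monotonicity problem, for which see van Handel and Wang \cite{HW};
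here it is a by-product of Theorem \ref{thm:A} and a classical theorem of Favard.
Our main outside tools are the Diskant inequality of Boucksom, Favre and Jonsson
\cite{BFJ} and the capacity inequality of Gurvits \cite{Gu}.

In \S\ref{sec:motivation} we look at the plane, and \S\ref{sec:prelim} collects
definitions and quoted results. The three theorems are proved in
\S\ref{sec:proofs}. Semi-mixed and fully mixed systems are treated in
\S\ref{sec:semi}, and \S\ref{sec:case} gives an application to networks.

\section{A geometric motivation}\label{sec:motivation}

In the plane, $\MV(A_1,A_2)=\int_0^{2\pi}(h_1h_2-h_1'h_2')\,d\theta$, where $h_i$
is the support function of $A_i$. The hull $A=A_1\vee A_2$ has support function
$h=\max(h_1,h_2)$. At each angle one of $h-h_1$ and $h-h_2$ vanishes, and almost
everywhere so does one of their derivatives. Hence
\[
V(A)-\MV(A_1,A)-\MV(A_2,A)+\MV(A_1,A_2)=0,
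\]
which says $\delta=\delta_{\{1\}}+\delta_{\{2\}}$. This identity is an instance of
Esterov's observation \cite{Es} that the mixed volume of polytopes depends only on
the product of their support functions.

If $A$ is larger than the hull, a cross term appears. Take
$A=\conv\{0,e_1,e_2\}$, $A_1=[0,e_1]$ and $A_2=A\cap\{x_2\le1-\varepsilon\}$. Both
bodies meet all three edges, so $\delta_{\{1\}}=\delta_{\{2\}}=0$. The missing
corner gives $\delta_{\{1,2\}}=\varepsilon^2$, while $\delta=\varepsilon$.

In higher dimensions the same identity produces cross terms for every $I$. We
estimate them on a complete intersection of dimension $|I|$. Such a variety is
usually not toric, so our proof passes through general varieties even when the
data are polytopes.

\section{Preliminaries}\label{sec:prelim}

A \emph{space} is a nonzero finite dimensional subspace of $\C(X)$, and $LM$ is
the span of the products of elements of $L$ and $M$. A \emph{model} is a smooth
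projective variety birational to $X$. On a model, let $D_L$ be the least divisor
with $D_L+\dv f\ge0$ for all nonzero $f\in L$. The model \emph{resolves} $L$ if
$L$ generates $\OO(D_L)$. Then $\varphi_L$ is a morphism, $D_L$ is free (that is,
base point free), and $D_L$ pulls back to the corresponding divisor on any higher
model. We always work on models resolving the finitely many spaces at hand. The
\emph{intersection index} of Kaveh and Khovanskii \cite{KK1} is
\[
\MV(L_1,\dots,L_n)=D_{L_1}\cdots D_{L_n}.
\]
It counts the common zeros of generic $f_i\in L_i$ away from poles and base
points. We have $D_{LM}=D_L+D_M$, and $D_M\le D_L$ if $M\subseteq L$. We use freely
that a pseudoeffective divisor has nonnegative product with $n-1$ nef divisors.
In particular the index is monotone.

A \emph{graded series} $A$ is a sequence of subspaces $A(m)\subset\C(X)$ with
$A(0)=\C$ and $A(l)A(m)\subseteq A(l+m)$, such that $A(m)\neq0$ for some $m\ge1$
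and $A(m)\subseteq L^m$ for a fixed space $L$ and all $m$. A space $L$ is
identified with the series $(L^m)$. Products and joins are defined by
\[
(AB)(m)=A(m)B(m),\qquad (A\vee B)(m)=\sum_l A(l)B(m-l).
\]
Thus the join of spaces is their sum. The divisors $D_{A(m)}/m$ increase when $m$
is replaced by a multiple. We set
\[
\MV(A_1,\dots,A_n)=\sup_{m_1,\dots,m_n}
\frac{\MV(A_1(m_1),\dots,A_n(m_n))}{m_1\cdots m_n},
\]
using nonzero pieces only. Limits in degrees are always taken along factorials.
By monotonicity the supremum is such a limit, and it may be taken in all
arguments at once or one at a time. The index is additive under products, and
$V((1-t)A+tB)$ is defined by multilinearity. If $A$ is \emph{birational}, meaning
that some $\varphi_{A(m)}$ is birational onto its image, then
$V(A)=n!\vol_n\Delta(A)$ \cite{KK2}. This formula interprets our results but is
not used in the proofs.

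For a \emph{prime divisor $Z$ over $X$}, that is, on some model, put
$h_A(Z)=\sup_m\ord_Z(D_{A(m)})/m$. A series $B\subseteq A$ \emph{touches} $A$ at
$Z$ if $h_B(Z)=h_A(Z)$.

\paragraph{Reduction to spaces.}
For series $A_i$, let $M_m=\sum_{i\in I}A_i(m)$. Then
\begin{equation}\label{eq:join}
\tfrac1m D_{M_m}\le\tfrac1m D_{A_I(m)}\le\tfrac1{m!}D_{M_{m!}}.
\end{equation}
Indeed, $A_I(m)$ contains $M_m$ and is spanned by products of elements
$f_i\in A_i(m_i)$ with $\sum m_i=m$. For $m_i\ge1$ we have
$f_i^{m!/m_i}\in M_{m!}$, so $-\dv f_i\le(m_i/m!)D_{M_{m!}}$. By \eqref{eq:join},
$h_{A_I}=\max_{i\in I}h_{A_i}$, and an index involving $A_I$ can be computed with
$M_m$ in place of $A_I(m)$. So a continuous homogeneous inequality between
indices of series and their joins follows from the same inequality for spaces.

It then holds for convex bodies too. By \cite{Be} the index of spaces spanned by
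Laurent monomials is the mixed volume of their Newton polytopes. This covers
lattice polytopes, scaling covers rational polytopes, and continuity covers all
convex bodies.

\medskip
We quote three results.

\begin{theorem}[Diskant inequality \cite{BFJ}]\label{thm:diskant}
Let $N,P$ be big and nef divisors on a projective variety of dimension $r\ge2$,
and let $s$ be the largest number for which $N-sP$ is pseudoeffective. With
$a=(N^{r-1}P/P^r)^{1/(r-1)}$, we have $a^r-N^r/P^r\ge(a-s)^r$.
\end{theorem}

For a convex body $A$ and $u\neq0$, the \emph{touching cone} $T(A,u)$ is the unique
face of a normal cone of $A$ that has $u$ in its relative interior.

\begin{theorem}[Favard; see {\cite[Theorem 7.6.17]{Sc}}]\label{thm:favard}
Let $B\subseteq A$ be $n$-dimensional convex bodies and $1\le r\le n$. Then
$\MV(B[r],A[n-r])=V(A)$ if and only if $A$ and $B$ have the same supporting
hyperplane for every outer normal $u$ with $\dim T(A,u)\le r$.
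\end{theorem}

\begin{theorem}[Gurvits \cite{Gu}]\label{thm:gurvits}
Let $p$ be a strongly log-concave homogeneous polynomial of degree $n$ in $n$
variables. Its coefficient of $x_1\cdots x_n$ is at least
$\frac{n!}{n^n}\inf_{x>0}p(x)/(x_1\cdots x_n)$.
\end{theorem}

By Br\"and\'en and Huh \cite{BH}, these polynomials are exactly the Lorentzian
ones. They form a closed set that contains the volume polynomials of convex bodies
and of nef divisors. Hence Theorem \ref{thm:gurvits} applies to
$p(x)=V(x_1A_1+\dots+x_nA_n)$ in both of our settings. Being log-concave and
homogeneous, this $p$ has a concave $n$-th root on the positive orthant.

Finally we record a standard form of Bertini's theorem.

\begin{lemma}\label{lem:slice}
Let $R$ be a numerically nonzero product of $n-r$ free divisors on a model $X'$,
and let $Z\subsetneq X'$ be closed. Then $R$ is numerically a positive multiple of
a smooth irreducible subvariety $W\not\subseteq Z$ of dimension $r$.
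\end{lemma}

\begin{proof}
General sections of the divisors cut out a smooth scheme that represents $R$ and
has no component in $Z$. It suffices to show that its components are numerically
equivalent. The pairs consisting of a tuple of sections and a common zero form a
vector bundle over $X'$, hence an irreducible variety. Take the Stein
factorization of its projection to the space of tuples. The components in question
are then fibers of one smooth proper family over an irreducible base.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

The first lemma splits the loss into terms indexed by the sets $I$. The second
estimates each term.

\begin{lemma}\label{lem:split}
Let $M_1,\dots,M_n\subseteq U$ be spaces. Put $E_I=D_U-D_{M_I}$ and
$E_i=E_{\{i\}}$. Let $D_1,\dots,D_n$ be nef divisors such that each $N_i=D_i-E_i$
is nef. Call $\Gamma$ \emph{admissible for $I$} if it is a product of $|I|-1$
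divisors of the form $D_{M_J}$ with $\varnothing\ne J\subseteq I$. Let $\mu_I$ be
the maximum of $E_I\,\Gamma\prod_{j\notin I}D_j$ over admissible $\Gamma$. Then
\[
D_1\cdots D_n-N_1\cdots N_n\le\sum_I2^{|I|-1}\mu_I.
\]
\end{lemma}

\begin{proof}
Let $i\notin I$ and $I'=I\cup\{i\}$. As sections of $\OO(D_{M_{I'}})$, the elements
of $M_I$ vanish on the effective divisor $E_I-E_{I'}$, and those of $M_i$ vanish on
$E_i-E_{I'}$. Together they generate this line bundle. So the two divisors are
disjoint, and $(E_I-E_{I'})(E_i-E_{I'})=0$. Expanding gives
\[
E_IN_i=E_ID_i+E_{I'}(E_{I'}-E_I-E_i)
=E_ID_i+E_{I'}\bigl(D_{M_I}+D_{M_i}-D_U-D_{M_{I'}}\bigr).
\]
Therefore, for every product $\Theta$ of $n-2$ nef divisors,
\begin{equation}\label{eq:step}
E_IN_i\Theta\le E_ID_i\Theta+E_{I'}D_{M_I}\Theta+E_{I'}D_{M_i}\Theta.
\end{equation}

We claim that if $S$ is disjoint from $I$ and $\Gamma$ is admissible for $I$, then
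\begin{equation}\label{eq:claim}
E_I\,\Gamma\prod_{j\in S}N_j\prod_{j\notin I\cup S}D_j
\le\sum_{S'\subseteq S}2^{|S'|}\mu_{I\cup S'}.
\end{equation}
For $S=\varnothing$ this is the definition of $\mu_I$. Otherwise choose $i\in S$,
apply \eqref{eq:step}, and use induction on $|S|$. The first term is of the same
kind for the pair $(I,S\setminus\{i\})$, and it gives the summands with
$i\notin S'$. The other two are of the same kind for $(I',S\setminus\{i\})$, and
together they give the summands with $i\in S'$.

Finally,
\[
D_1\cdots D_n-N_1\cdots N_n=\sum_{k=1}^nE_k\prod_{j<k}N_j\prod_{j>k}D_j.
\]
Apply \eqref{eq:claim} with $I=\{k\}$ and $S=\{1,\dots,k-1\}$. Every nonempty set
occurs exactly once as $\{k\}\cup S'$, namely with $k$ its largest element.
\end{proof}

\begin{lemma}\label{lem:diskant}
On a model, let $R$ be a product of $n-r$ free divisors, where $1\le r\le n$. Let
$P,N$ be nef divisors with $E=P-N$ effective and $P^rR>0$. Define
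$\varepsilon\in[0,1]$ by $N^rR=(1-\varepsilon^r)P^rR$. Then
\[
E\,\Gamma R\le\varepsilon\,P\,\Gamma R
\]
for every product $\Gamma$ of $r-1$ nef divisors.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:slice} we may restrict to an $r$-fold not contained in the
support of $E$, and so assume $r=n$. The cases $r=1$ and $\varepsilon=1$ are
immediate. In the other cases $P$ and $N$ are big. Take $s$ and $a$ as in Theorem
\ref{thm:diskant}. Since $P-N$ and $N-sP$ are pseudoeffective, $0\le s\le a\le1$.
The function $x^r-(x-s)^r$ is nondecreasing for $x\ge s$, so
\[
1-\varepsilon^r\le a^r-(a-s)^r\le1-(1-s)^r.
\]
Thus $s\ge1-\varepsilon$, and $N\Gamma\ge(1-\varepsilon)P\Gamma$.
\end{proof}

\thmA*

\begin{proof}[Proof of Theorem \ref{thm:A}]
The lower bound follows from monotonicity: replace $A_i$ by $A_I$ for $i\in I$,
and by $A$ otherwise.

For the upper bound we may assume that the data are spaces $L_i\subseteq L$. Apply
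Lemma \ref{lem:split} with $U=L$, $M_i=L_i$ and $D_i=D_L$, so that $N_i=D_{L_i}$.
This gives $\delta\,V(L)\le\sum_I2^{|I|-1}\mu_I$. Let $r=|I|$ and let $\Gamma$ be
admissible for $I$. Lemma \ref{lem:diskant} with $P=D_L$, $N=D_{L_I}$ and
$R=D_L^{n-r}$ gives
\[
E_I\,\Gamma D_L^{n-r}\le\delta_I^{1/r}\,\Gamma D_L^{n-r+1}\le\delta_I^{1/r}\,V(L).
\]
The last step uses that every factor of $\Gamma$ is at most $D_L$. Hence
$\mu_I\le\delta_I^{1/r}V(L)$, and the upper bound follows.

For sharpness, let $I=\{1,\dots,r\}$ and $0<\varepsilon<1$. Put
\[
A=\conv\{0,e_1,\dots,e_n\},\quad G=\conv\{0,e_1,\dots,e_{r-1}\},\quad
B=(1-\varepsilon)A+\varepsilon G.
\]
Then $G\subseteq B\subseteq A$. The number $\MV(G[j],A[n-j])$ is $1$ for $j<r$, as
one sees from the segments $[0,e_i]$, and it is $0$ for $j=r$. Consequently
\[
\MV(B[r],A[n-r])=1-\varepsilon^r,\qquad \MV(G[r-1],B,A[n-r])=1-\varepsilon.
\]
For the tuple $(G[r-1],B,A[n-r])$ we get $\delta=\varepsilon$,
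$\delta_I=\varepsilon^r$, and $\delta_J=0$ for all $J\ne I$. So the exponent $1/r$
cannot be increased. For the tuple $(B[r],A[n-r])$ we get
$\delta=\delta_I=\varepsilon^r$.
\end{proof}

\thmB*

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $B\subseteq A$, the numbers $c_j=V(A)-\MV(B[j],A[n-j])$ are nondecreasing in
$j$, with $c_0=0$. Also
\[
V(A)-V((1-t)A+tB)=\sum_j\binom njt^j(1-t)^{n-j}c_j.
\]
So $\codim_AB>r$ if and only if $c_r=0$. In particular $\codim_AA_I>|I|$ means
$\delta_I=0$, and the first assertion follows from Theorem \ref{thm:A}.

\smallskip\noindent\emph{Case (A).}
Put $d(u)=n-\dim T(A,u)$, and say that $B$ touches $A$ at $u$ if the two bodies
have the same supporting hyperplane there. We claim that, for $1\le r\le n$,
\begin{equation}\label{eq:codim}
\codim_AB>r\quad\Longleftrightarrow\quad
B\text{ touches }A\text{ at every }u\text{ with }d(u)\ge n-r.
\end{equation}
Neither side changes when $B$ is replaced by the $n$-dimensional body $(A+B)/2$,
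so this is Theorem \ref{thm:favard}.

Now $A_I$ touches $A$ at $u$ exactly when some $A_i$ with $i\in I$ does. So the
criterion fails exactly when there are $u$ and $I$ with $|I|\ge n-d(u)$ such that
no $A_i$ with $i\in I$ touches $A$ at $u$. As $d(u)\le n-1$, this says that for
some $u$ at most $d(u)$ of the $A_i$ touch $A$ there.

\smallskip\noindent\emph{Case (B).}
Since $h_{A_I}=\max_{i\in I}h_{A_i}$, the same counting applies once we prove
\eqref{eq:codim} with prime divisors $Z$ in place of $u$ and with
$d(Z)=\dim\varphi_L(Z)$. Put $E_m=D_L-D_{B(m)}/m$. Then $B$ touches $A$ at $Z$ if
and only if $\ord_ZE_m\to0$.

Suppose $c_r=0$ and $d(Z)\ge n-r$. Choose a model that contains $Z$ and resolves
$L$, and an ample divisor $H$ on it. Then $ZH^{r-1}D_L^{n-r}>0$. Apply Lemma
\ref{lem:diskant} to $P=mD_L$ and $N=D_{B(m)}$ on a higher model, and use the
projection formula. We obtain
\[
(\ord_ZE_m)\,ZH^{r-1}D_L^{n-r}\le E_mH^{r-1}D_L^{n-r}
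\le\varepsilon_m\,H^{r-1}D_L^{n-r+1},
\]
where $\varepsilon_m^r\to c_r/V(L)=0$. Hence $B$ touches $A$ at $Z$.

Conversely, suppose that $B$ touches $A$ whenever $d(Z)\ge n-r$. Fix $0\le j<r$, a
degree $l$ with $B(l)\ne0$, and a model resolving $L$ and $B(l)$. Put
$\Gamma=D_{B(l)}^jD_L^{n-1-j}$. For multiples $m$ of $l$ we have
$0\le E_m\le E_l$, so the projection formula gives
\[
E_m\Gamma=\sum_Z(\ord_ZE_m)\,Z\Gamma,
\]
where $Z$ runs over the finitely many components of $E_l$ on the fixed model. If
$Z\Gamma\neq0$, then $d(Z)\ge n-1-j\ge n-r$, and so $\ord_ZE_m\to0$. Therefore
\[
\MV(B,B(l)[j],L[n-1-j])=\MV(B(l)[j],L[n-j]).
\]
Dividing by $l^j$ and letting $l\to\infty$ gives $c_{j+1}=c_j$. Hence $c_r=0$.

\smallskip\noindent\emph{Case (C).}
The support of $D_L-D_{L_i}$ is the preimage under $\varphi_L$ of the common zeros
of $L_i$ on $Y$. So $L_i$ touches $L$ at a prime divisor $Z'$ exactly when some
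form in $L_i$ does not vanish identically on $\varphi_L(Z')$. Since $V(L)>0$, we
have $\dim Y=n$, and $\varphi_L(Z')$ is a proper subvariety. Every irreducible
$Z\subsetneq Y$ arises in this way: blow up a component of $\varphi_L^{-1}(Z)$ that
dominates $Z$, and resolve. Thus (C) follows from (B).
\end{proof}

\thmC*

\begin{proof}[Proof of Theorem \ref{thm:C}]
The first inequality is monotonicity. For the second, write
$m_\alpha=\MV(A_1[\alpha_1],\dots,A_n[\alpha_n])$, where $\alpha$ runs over the
$\binom{2n-1}{n}$ nonnegative integer vectors with sum $n$. We start with a bound
in the spirit of the convex hull inequalities of Rogers and Shephard \cite{RS}:
\begin{equation}\label{eq:RS}
V(\lambda_1A_1\vee\dots\vee\lambda_nA_n)\le
q(\lambda):=\sum_\alpha m_\alpha\lambda^\alpha.
\end{equation}

It suffices to prove this for $\lambda=(1,\dots,1)$ and spaces $L_i\ni1$. Let
$L=\sum L_i$. Consider the bundle of rank one quotients of
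$\bigoplus\OO(D_{L_i})$, which has dimension $2n-1$. Its tautological divisor
$\xi$ is free and satisfies $\prod(\xi-D_{L_i})=0$, whence
$\xi^{2n-1}=\sum m_\alpha$. On a chart $X^\circ\times\C^{n-1}$, with $X^\circ$ dense
and open, the sections of $\xi$ include all $\sum y_if_i$ with $f_i\in L_i$, where
$y_n=1$. Take $n$ general sections of this form, together with $y_i-1$ for $i<n$.
On the chart they have exactly $V(L)$ common zeros. As $\xi$ is free, the number
of isolated common zeros of $2n-1$ sections is at most $\xi^{2n-1}$
\cite[\S12.2]{Fu}. This proves \eqref{eq:RS}.

Next let
\[
p(x)=V(x_1A_1+\dots+x_nA_n)=\sum_\alpha\frac{n!}{\alpha!}m_\alpha x^\alpha,
\qquad \kappa=\inf_{x>0}\frac{p(x)}{x_1\cdots x_n}.
\]
We may assume $p\ne0$, as otherwise $q=0$. Theorem \ref{thm:gurvits} gives
$\kappa\le n^n\MV(A_1,\dots,A_n)$. For real $\lambda>0$ put
$\theta_i=\lambda_i\partial_ip(\lambda)/(np(\lambda))$, so that $\sum\theta_i=1$.
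The concave function $p^{1/n}$ lies below its tangent at $\lambda$, which gives
\[
p(\lambda_1z_1,\dots,\lambda_nz_n)\le p(\lambda)\Bigl(\sum\theta_iz_i\Bigr)^n
\qquad(z\ge0).
\]
Integrate against $e^{-\sum z_i}\,dz/n!$ over the positive orthant. Since
$\int z^\alpha e^{-\sum z_i}dz=\alpha!$, we obtain
\begin{equation}\label{eq:qp}
q(\lambda)\le p(\lambda)\sum_\alpha\theta^\alpha\le p(\lambda).
\end{equation}

If $\kappa=0$, then $\inf q(\lambda)/\prod\lambda_i=0$. If $\kappa>0$, the smooth
function $\log p(e^{w_1},\dots,e^{w_n})-\sum w_i$ is bounded below. By Ekeland's
principle it has a minimizing sequence along which its gradient $(n\theta_i-1)_i$
tends to zero. Along this sequence \eqref{eq:qp} yields
\[
\inf_{\lambda>0}\frac{q(\lambda)}{\lambda_1\cdots\lambda_n}
\le\kappa\binom{2n-1}{n}n^{-n}\le\binom{2n-1}{n}\MV(A_1,\dots,A_n).
\]
By homogeneity and continuity the infimum on the left may be taken over integer
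vectors. With \eqref{eq:RS} this proves the second inequality.

For sharpness, let $A_i=\conv\{0,e_1,\dots,e_n\}-e_i$, so that every $m_\alpha=1$.
For $s\ge0$,
\[
\sum s_iA_i=\Bigl\{x:\ \sum x_i\le0,\ x_i^-\le s_i\text{ for all }i\Bigr\},
\qquad x_i^-=\max(-x_i,0).
\]
The hull $K=\bigvee\lambda_iA_i$ is the union of these sets over
$\sum s_i/\lambda_i\le1$. Thus
$K=\{x:\sum x_i\le0,\ \sum x_i^-/\lambda_i\le1\}$. By homogeneity and Fubini's
theorem,
\[
V(K)=\int_{\sum x_i\le0}e^{-\sum x_i^-/\lambda_i}\,dx
=\int_{z\ge0}\vol_n\Bigl(\sum\lambda_iz_iA_i\Bigr)e^{-\sum z_i}\,dz
=\sum_\alpha\lambda^\alpha.
\]
By the inequality of arithmetic and geometric means, this is at least
$\binom{2n-1}{n}\lambda_1\cdots\lambda_n$.
\end{proof}

\section{Semi-mixed and fully mixed types}\label{sec:semi}

Chen also considers unions taken within groups of polytopes. We allow, more
generally, a different enlargement in every argument.

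Let $B_i\subseteq A_i$ be graded series with $d=\MV(A_1,\dots,A_n)>0$. Put
$U=A_1\cdots A_n$ and $M_i=B_i\prod_{j\ne i}A_j$. For $|I|=r$, let $\mathbf R_I$ be
the tuple $(A_j)_{j\notin I}$, and set
\[
d_I=\MV(U[r],\mathbf R_I),\qquad
\eta_I=\sup_{\mathbf H}\bigl(\MV(U,\mathbf H,\mathbf R_I)
-\MV(M_I,\mathbf H,\mathbf R_I)\bigr).
\]
Here $\mathbf H$ runs over all $(r-1)$-tuples of graded series contained in $U$.
Note that $d_I\ge d$ and $h_U-h_{M_I}=\min_{i\in I}(h_{A_i}-h_{B_i})$. So $\eta_I$
measures the gap that the indices in $I$ have in common.

\begin{theorem}\label{thm:semi}
With this notation,
\[
\max_I\Bigl(\frac{\eta_I}{d_I}\Bigr)^{|I|}
\le1-\frac{\MV(B_1,\dots,B_n)}{d}\le\frac1d\sum_I2^{|I|-1}\eta_I.
\]
In particular, $\MV(B_1,\dots,B_n)=d$ if and only if every $\eta_I$ vanishes.
\end{theorem}

The lower bound needs a mixed form of Lemma \ref{lem:diskant}. We obtain it by
constructing an unmixed problem that loses the same number of roots.

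\begin{lemma}\label{lem:mixed}
On a model, let $R$ be a product of $n-r$ free divisors. Let $D_i,N_i$
$(1\le i\le r)$ be free divisors, and let $E$ be a divisor with
$0\le E\le D_i-N_i$ for all $i$. Assume $D_1\cdots D_rR>0$, and define
$\varepsilon\in[0,1]$ by $N_1\cdots N_rR=(1-\varepsilon^r)D_1\cdots D_rR$. Then
\[
E\,\Gamma R\le\varepsilon\,(D_1+\dots+D_r)\,\Gamma R
\]
for every product $\Gamma$ of $r-1$ nef divisors.
\end{lemma}

\begin{proof}
Put $E_i=D_i-N_i$. By Lemma \ref{lem:slice} we may assume $r=n$. Write
$k=D_1\cdots D_r$ and $k'=N_1\cdots N_r$.

Choose general $F_i\in|N_i|$. They meet transversally in a set $\Sigma$ of $k'$
points outside the supports of the $E_i$. Let $f_i$ be a section of $\OO(D_i)$ with
divisor $F_i+E_i$, and let $g_i$ be a general section, with divisor $G_i$. Then
$G_i$ avoids $\Sigma$ and contains no component of $E$. Put $t_i=f_i/g_i$. These
functions form local coordinates at each point of $\Sigma$.

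The rational map $(t_1,\dots,t_r)$ has degree $k$. Indeed, for general $g_i$ and
$\tau\in\C^r$, the sections $f_i-\tau_ig_i$ are general. They have $k$ common
zeros, none on $f_1\cdots f_r=0$, and hence none on $g_1\cdots g_r=0$.

Let $W=\spn\{1,t_1,\dots,t_r\}$ and $W_0=\spn\{t_1,\dots,t_r\}$. Resolve both by a
birational morphism $\pi$ that is the blow-up of $x$ near each $x\in\Sigma$, with
exceptional divisor $e_x$. Then $D_W^r=k$, and $D_{W_0}^r=0$ because
$\dim W_0\le r$. Moreover
\[
D_W-D_{W_0}=E'+\sum_{x\in\Sigma}e_x,
\]
where $E'$ is effective and the supports of $E'$ and $D_W$ avoid all $e_x$.

Put $N=D_W-E'=D_{W_0}+\sum e_x$. The first expression shows that $N$ has degree
zero on curves inside the $e_x$. The second shows that it has nonnegative degree
on all other curves. So $N$ is nef. Since $(-e_x)^r=-1$, we also have
$0=(N-\sum e_x)^r=N^r-k'$. Lemma \ref{lem:diskant} now gives
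\[
E'\,\pi^*\Gamma\le\varepsilon\,D_W\,\pi^*\Gamma.
\]
Along each component of $E$, every $t_i$ vanishes at least to the order of $E$, so
$\pi_*E'\ge E$. The poles of $t_i$ lie in $G_i$, so $\pi_*D_W\le\sum G_i$. The
projection formula finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
Work with the pieces of degree $m$. Put $D_i=D_{A_i(m)}$ and $N_i=D_{B_i(m)}$, so
that $D_{U(m)}-D_{M_i(m)}=D_i-N_i$. Lemma \ref{lem:split} applies. Each $\mu_I$ is
a maximum over a fixed finite list of products, so \eqref{eq:join} gives
$\lim\mu_I/m^n\le\eta_I$. This proves the upper bound.

For the lower bound fix $I$ and $\mathbf H$. Apply Lemma \ref{lem:mixed} to the
indices in $I$, with $E=E_I$, $R=\prod_{j\notin I}D_j$, and $\Gamma$ the product of
the divisors of $\mathbf H$ in degree $m$. Since $D_{U(m)}=D_1+\dots+D_n$ dominates
each factor of $\Gamma$, we get $E_I\Gamma R\le\varepsilon D_{U(m)}^rR$. By
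monotonicity, $\varepsilon^r\le1-N_1\cdots N_n/D_1\cdots D_n$. Let $m\to\infty$,
and then take the supremum over $\mathbf H$.
\end{proof}

When the larger series are spaces, this gives an analogue of the general
monotonicity criterion of \cite{Ro,BS} on any variety.

\begin{corollary}
Let $L_i$ be spaces with $\MV(L_1,\dots,L_n)>0$, and let $B_i\subseteq L_i$ be
graded series. Write $\varphi_J=(\varphi_{L_j})_{j\in J}$. Then
$\MV(B_1,\dots,B_n)=\MV(L_1,\dots,L_n)$ if and only if the following holds. For
every prime divisor $Z$ over $X$ there is a set $J$ with $\dim\varphi_J(Z)<|J|$
such that $B_j$ touches $L_j$ at $Z$ for all $j\in J$.
\end{corollary}

\begin{proof}
Let $R=\prod_{j\notin I}D_{L_j}$ and $r=|I|$, and let $H$ be ample on a model
containing $Z$. By \cite[Theorem A]{CC}, $ZRH^{r-1}>0$ exactly when
$\dim\varphi_J(Z)\ge|J|$ for all $J$ disjoint from $I$. If all the $B_j$ touch at
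$Z$, then $J=\{1,\dots,n\}$ meets the requirement. So the stated condition is
equivalent to the following one:
\begin{itemize}
\item[$(*)$] for all $I$ and $Z$, if no $B_i$ with $i\in I$ touches $L_i$ at $Z$,
then $ZRH^{r-1}=0$.
\end{itemize}
Let $E_{I,m}$ be the divisor $E_I$ in degree $m$, divided by $m$. Then
$\ord_ZE_{I,m}\to0$ exactly when some $B_i$ with $i\in I$ touches $L_i$ at $Z$.

If the two indices agree, Lemma \ref{lem:mixed} gives $E_{I,m}RH^{r-1}\to0$, which
implies $(*)$. Conversely, assume $(*)$. Fix $\mathbf H$ and a sufficiently
divisible degree $l$, and let $\Gamma$ be the product of the divisors of
$\mathbf H$ in degree $l$. As in Case (B) above,
$E_{I,m}R\Gamma=\sum_Z(\ord_ZE_{I,m})ZR\Gamma$, summed over a fixed finite set. For
each $Z$, either $\ord_ZE_{I,m}\to0$ or $ZRH^{r-1}=0$. The latter forces
$ZR\Gamma=0$, because a large multiple of $H$ minus any factor of $\Gamma$ is nef.
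So the sum tends to zero. Letting $l\to\infty$ gives $\eta_I=0$, and Theorem
\ref{thm:semi} applies.
\end{proof}

\section{A case study: systems on networks}\label{sec:case}

The criterion can often be checked without computing the variety $Y$.

\begin{proposition}
Let $f_1,\dots,f_k$ be arbitrary rational functions of $x_1,\dots,x_n$. Let $L_i$
be spanned by $1$ and those $f_j$ that depend on $x_i$, and let $L=\sum L_i$. Then
$\MV(L_1,\dots,L_n)=V(L)$.
\end{proposition}

\begin{proof}
We may assume $V(L)>0$. Let $Z_I\subset Y$ be the set of common zeros of $L_I$. By
Theorem \ref{thm:B}(C) it suffices to show $\dim Z_I<n-|I|$, with
$\dim\varnothing=-1$.

Let $M$ be spanned by $1$ and the $f_j$ that involve no $x_i$ with $i\in I$. Then
$L=L_I+M$. So the linear projection $\PP(L^*)\dashrightarrow\PP(M^*)$ is defined
and injective on $Z_I$. It maps $Z_I$ into $\overline{\varphi_M(\C^n)}$, an
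irreducible variety of dimension at most $n-|I|$. The image also lies in the
hyperplane given by $1\in L_I\cap M$, which does not contain that variety.
\end{proof}

This covers the example of \S\ref{sec:intro}. Monomial choices of the $f_j$ give
the unmixing results of \cite{Ch} for the Kuramoto and load flow equations. The
choice $x_i/x_j-x_j/x_i$, with one function for each edge, gives the Kuramoto
system on any graph, whose generic root count is studied in \cite{CKL}. The
proposition shows that the form of the coupling functions does not matter.

\section{Concluding remarks}

Unmixing is exact precisely when $\codim_AA_I>|I|$ for all $I$, for graded series
as well as for convex bodies. The exponents in Theorem \ref{thm:A} and the constant
in Theorem \ref{thm:C} are optimal.

Three points are not settled here. We do not claim that the constants $2^{|I|-1}$
are optimal; our examples show only that they cannot be taken below $1$. For a
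general ambient series outside the cases (A)--(C), we describe $\codim_AB$ by
volumes and not by individual valuations. Finally, we have not determined the best
constant in Theorem \ref{thm:C} when the bodies may also be translated.

\end{document}
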